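# Overwriting patterns and a short proof of the polynomial Hales–Jewett Theorem

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short, elementary and self-contained proof of the following theorem of Bergelson and Leibman.

THEOREM. *Given $r,d,q\in\mathbb N$, one can choose $N$ so that, however the subsets of $\{1,\dots,N\}^d\times\{1,\dots,q\}$ are colored with $r$ colors, some color class contains sets $a,\ a\cup(\gamma^d\times\{1\}),\dots,a\cup(\gamma^d\times\{q\})$, where $\emptyset\ne\gamma\subseteq\{1,\dots,N\}$ and $a$ is disjoint from $\gamma^d\times\{1,\dots,q\}$.*

The proof consists of one pigeonhole lemma and an ordinary induction of $d+1$ steps. A single operation, overwriting one pattern by another, takes the place of the algebra of set-polynomials, and no weight vectors are needed.

## 0. Introduction

**0.1.** Van der Waerden proved that every finite coloring of the integers admits monochromatic arithmetic progressions of every finite length ([vdW]). Hales and Jewett traced this fact to a statement about strings.

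Write $[n]=\{1,\dots,n\}$, $[0]=\emptyset$ and $(m,n]=[n]\setminus[m]$, and let $A$ be a finite nonempty alphabet. Take a string in $A^N$ and a nonempty *active set* $\gamma\subseteq[N]$. The $|A|$ strings obtained by writing one and the same letter in all positions of $\gamma$ form a *combinatorial line*.

THEOREM HJ ([HJ]). *Given $A$ and $r$, there is $N$ such that every $r$-coloring of $A^N$ has a monochromatic combinatorial line.*

**0.2.** Bergelson and Leibman extended van der Waerden's theorem to polynomial progressions in [BL1], and found the corresponding extension of Theorem HJ in [BL2].

THEOREM PHJ ([BL2]). *Given $r,d,q\in\mathbb N$, there is $N$ with the following property. Whenever the subsets of $[N]^d\times[q]$ are $r$-colored, one can find a nonempty $\gamma\subseteq[N]$ and a set $a\subseteq([N]^d\setminus\gamma^d)\times[q]$ such that $a\cup(\gamma^d\times\{i\})$ has the color of $a$ for every $i\in[q]$.*

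We will work with words rather than sets.

THEOREM PHJw. *Given $A$, $d$ and $r$, there is $N$ with the following property. Whenever the words $[N]^d\to A$ are $r$-colored, one can find a word $w$ and a nonempty $\gamma\subseteq[N]$ such that the $|A|$ words which agree with $w$ outside $\gamma^d$ and are constant on $\gamma^d$ have the same color.*

To obtain Theorem PHJ, let $A$ be the set of all subsets of $[q]$, and identify a word $w$ with the set $\{(c,i):i\in w(c)\}$. Writing the letter $\emptyset$ on $\gamma^d$ gives $a$, and writing the letter $\{i\}$ there gives $a\cup(\gamma^d\times\{i\})$.

**0.3.** Several proofs are known. The original one combines topological dynamics, a calculus of set-polynomials, and PET-induction, which is an induction over a well-ordered set of weight vectors attached to finite systems of polynomials. Walters [Wa] gave the standard short proof, which is the closest to ours. He replaces the dynamics by color focusing, and retains the systems of polynomials and the induction on their weights.

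Shelah [S, §2] proves the theorem by a triple induction, passing to subspaces on which the coloring is more and more invariant. Later in the same paper he obtains primitive recursive bounds. Johnson and Richter [JR] prove a nilpotent generalization using ultrafilters, color focusing and PET-induction.

**0.4.** We keep color focusing and remove two other parts of the usual scheme.

The first is the algebra. A step of PET-induction shifts the arguments of the polynomials of a system, and then subtracts one polynomial from all the others. Sets cannot always be subtracted, so the system has to be modified beforehand and disjointness has to be checked afterwards ([BL2, §5 and 6.3]). Here nothing is subtracted. The pattern being added to the system serves as the background on which the others are written, and the only fact needed about degrees is Lemma 2.3.

The second is the weight vector. We show that a whole class of patterns can be adjoined to *any* suitably stable family for which the theorem is already known. This relative statement has a proof of a few lines, by ordinary induction on an integer $k\le d+1$.

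The alphabet and the dimension stay fixed throughout. We use no subspaces and no compactness, and we do not assume Theorem HJ. No improvement of the known bounds on $N$ is claimed.

**0.5.** *Remark.* The backward choice of lines followed by the pigeonhole principle, as in Section 3, is the classical focusing argument; compare [HJ], [BL2, §6] and [Wa]. Formulations in terms of words appear in [Wa] and [S]. Shelah's argument [S, 2.4] already treats lower-order terms as cells involving one distinguished index, and fills the cells of top degree with a background letter. The form of Proposition 4.1 is borrowed from Gentzen's device for deriving transfinite induction from ordinary induction ([G]). What appears to be new is the notion of stability under overwriting, and the proof built on it.

**0.6.** Section 1 shows the idea on an example and is not used later. The complete proof occupies Sections 2–4. In Section 5 we read off the set-polynomial and topological forms of the theorem.

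## 1. A special case

**1.1.** Let $d=2$ and $A=\{0,1\}$, and, in this section only, take Theorem HJ for granted. Choose $0=n_0<n_1<\dots<n_r=N$, each $n_i$ large in terms of $r$ and $n_{i-1}$, and cut $[N]^2$ into the layers $[n_i]^2\setminus[n_{i-1}]^2$. A word on the $i$-th layer which vanishes on $(n_{i-1},n_i]^2$ can be viewed as a string indexed by $(n_{i-1},n_i]$. Its letter at $j$ is the list of the entries at $(j,h)$ and $(h,j)$ for $h\le n_{i-1}$.

Let $\chi$ be an $r$-coloring. For $i=r,\dots,1$, use Theorem HJ to choose a combinatorial line $L_i$ of such strings, with active set $\gamma_i$, and a point $x_i\in L_i$, so that $\chi(u,v,x_{i+1},\dots,x_r)$ is independent of $v\in L_i$ for each word $u$ on $[n_{i-1}]^2$. Let $y_i$ be $x_i$ with $1$ written in all the cells of its layer that lie in $([n_{i-1}]\cup\gamma_i)^2$.

Two of the $r+1$ words $w_j=(y_1,\dots,y_j,x_{j+1},\dots,x_r)$ have the same color, say $w_s$ and $w_t$ with $s<t$. For $\gamma=\gamma_{s+1}\cup\dots\cup\gamma_t$, the word $w_t$ equals $1$ on $\gamma^2$. Writing $0$ there turns each $y_i$, $s<i\le t$, into a point of $L_i$. The new word therefore has the color of $w_s$, which is the color of $w_t$, as required.

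**1.2.** In the new word, a row $j\in\gamma_i$ reads $0$ in the columns from $\gamma$, and still reads $1$ in the columns from $Z=[n_{i-1}]\setminus\gamma$. Thus the $i$-th layer receives "the letter $0$, overwritten by $1$ along $Z$". Patterns are the objects needed to iterate this operation.

## 2. Patterns and lines

The alphabet $A$ and the dimension $d$ are now fixed.

**2.1.** A *cell* is an element of $(\mathbb N\cup\{\infty\})^d$. For $m\ge0$, let $\mathcal P_m$ be the set of maps $P$ from cells to $A$ such that $P(c)$ does not change when a coordinate of $c$ exceeding $m$ is replaced by $\infty$. Such a map is determined by its values on $([m]\cup\{\infty\})^d$, so $\mathcal P_m$ is finite. The set $\mathcal P_0$ consists of the constant maps, and $\mathcal P_0\subseteq\mathcal P_1\subseteq\cdots$. The elements of $\mathcal P=\bigcup_m\mathcal P_m$ are called *patterns*.

For $0\le k\le d+1$, two patterns belong to the same *$k$-class* if they agree at every cell with at least $k$ infinite coordinates. A $0$-class is a single pattern, each $(k+1)$-class is a union of $k$-classes, and $\mathcal P$ is the only $(d+1)$-class.

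**2.2.** Let $m\le n$, let $P,Q\in\mathcal P_m$ and let $Z\subseteq(m,n]$. *Overwriting $P$ by $Q$ along $Z$* produces the pattern $P\triangleleft_ZQ\in\mathcal P_n$ given by

$$
(P\triangleleft_ZQ)(c)=\begin{cases}Q(c)&\text{if some coordinate of $c$ lies in $Z$,}\\ P(c)&\text{otherwise.}\end{cases}
$$

Given a pattern $Q$, we call a set $U\subseteq\mathcal P$ *$Q$-stable* if $P\triangleleft_ZQ\in U$ whenever $P\in U$ and $m,n,Z$ are as above. A union of $Q$-stable sets is $Q$-stable.

**2.3.** LEMMA. *If $B$ is a $(k+1)$-class and $Q\in B$, then every $k$-class contained in $B$ is $Q$-stable.*

*Proof.* Let $P\in B$, with $P,Q\in\mathcal P_m$, and let $Z\subseteq(m,n]$. To see that $P\triangleleft_ZQ$ lies in the $k$-class of $P$, we must check that $Q(c)=P(c)$ when $c$ has at least $k$ infinite coordinates and a coordinate in $Z$. Replace the latter coordinate by $\infty$. This changes the value of neither $P$ nor $Q$, and gives a cell with at least $k+1$ infinite coordinates, where $P$ and $Q$ agree. $\square$

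**2.4.** For $0\le m\le n$, let $W(m,n)$ be the set of words $[n]^d\setminus[m]^d\to A$. In particular, $W(m,m)$ consists of the empty word. For $m\le n\le n'$ we identify $W(m,n')$ with $W(m,n)\times W(n,n')$.

The *line* in $W(m,n)$ with *background* $w\in W(m,n)$ and nonempty *active set* $\gamma\subseteq(m,n]$ is the map $\ell\colon\mathcal P_m\to W(m,n)$ given by

$$
\ell(P)(c)=\begin{cases}P(c)&\text{if }c\in([m]\cup\gamma)^d,\\ w(c)&\text{otherwise.}\end{cases}
$$

**2.5.** Call a set $U\subseteq\mathcal P$ *good* if for all $m\ge0$ and $r\ge1$ there is $n>m$ such that every $r$-coloring $\chi$ of $W(m,n)$ admits a line $\ell$ for which $\chi\circ\ell$ is constant on $U\cap\mathcal P_m$. The empty set is good. We will prove:

THEOREM. *The set $\mathcal P$ of all patterns is good.*

Since $\mathcal P_0$ consists of the constants, the case $m=0$ of this statement is Theorem PHJw.

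## 3. Adjoining one pattern

**3.1.** LEMMA. *If $U$ is good and $Q$-stable, then $U\cup\{Q\}$ is good.*

*Proof.* Fix $m$ and $r$. If $Q\notin\mathcal P_m$, the goodness of $U$ suffices, and if $U\cap\mathcal P_m=\emptyset$, any line will do. So assume that $Q\in\mathcal P_m$, and fix $R\in U\cap\mathcal P_m$.

**3.1.1.** Put $n_0=m$. For $i=1,\dots,r$, let $n_i>n_{i-1}$ be the number provided by the goodness of $U$, with $n_{i-1}$ in place of $m$ and with $r^{|W(m,n_{i-1})|}$ colors. We show that $n=n_r$ works. Let $\chi$ be an $r$-coloring of

$$W(m,n)=W(n_0,n_1)\times\dots\times W(n_{r-1},n_r).$$

We choose lines $\ell_i$ in $W(n_{i-1},n_i)$, with active sets $\gamma_i$, in the order $i=r,\dots,1$. At step $i$, color each $v\in W(n_{i-1},n_i)$ by the function $u\mapsto\chi(u,v,\ell_{i+1}(R),\dots,\ell_r(R))$ on $W(m,n_{i-1})$. The choice of $n_i$ gives a line $\ell_i$ such that

$$
\chi\bigl(u,\ell_i(P),\ell_{i+1}(R),\dots,\ell_r(R)\bigr)=\chi\bigl(u,\ell_i(R),\ell_{i+1}(R),\dots,\ell_r(R)\bigr)\tag{3.1}
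$$

for all $u\in W(m,n_{i-1})$ and all $P\in U\cap\mathcal P_{n_{i-1}}$.

**3.1.2.** Two of the $r+1$ words

$$w_j=\bigl(\ell_1(Q),\dots,\ell_j(Q),\ell_{j+1}(R),\dots,\ell_r(R)\bigr),\qquad 0\le j\le r,$$

have the same color, say $w_s$ and $w_t$ with $s<t$. Let $\ell$ be the line in $W(m,n)$ with background $w_t$ and active set $\gamma=\gamma_{s+1}\cup\dots\cup\gamma_t$. Put $Z_i=(m,n_{i-1}]\setminus\gamma$. We claim that, for $P\in\mathcal P_m$, the $i$-th component of $\ell(P)$ is

$$
\begin{cases}\ell_i(Q)&\text{if }i\le s,\\ \ell_i(P\triangleleft_{Z_i}Q)&\text{if }s<i\le t,\\ \ell_i(R)&\text{if }i>t.\end{cases}\tag{3.2}
$$

Indeed, let $c\in[n_i]^d\setminus[n_{i-1}]^d$.

- If $i\notin(s,t]$, the largest coordinate of $c$ is not in $[m]\cup\gamma$. So $\ell(P)(c)=w_t(c)$, as claimed.
- If $i\in(s,t]$ and $c\notin([n_{i-1}]\cup\gamma_i)^d$, then also $c\notin([m]\cup\gamma)^d$. Both words have the background letter of $\ell_i$ at $c$.
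- If $i\in(s,t]$ and $c\in([n_{i-1}]\cup\gamma_i)^d$, then $w_t(c)=Q(c)$, and $c$ lies in $([m]\cup\gamma)^d$ exactly when it has no coordinate in $Z_i$. So $\ell(P)(c)=(P\triangleleft_{Z_i}Q)(c)$, as claimed.

**3.1.3.** Since $Q\triangleleft_{Z_i}Q=Q$, formula (3.2) gives $\ell(Q)=w_t$. Now let $P\in U\cap\mathcal P_m$. By stability, $P\triangleleft_{Z_i}Q\in U\cap\mathcal P_{n_{i-1}}$. Hence, for $i=t,t-1,\dots,s+1$ in turn, (3.1) lets us replace the $i$-th component of $\ell(P)$ by $\ell_i(R)$ without changing the color. We arrive at $w_s$, and so

$$\chi(\ell(P))=\chi(w_s)=\chi(w_t)=\chi(\ell(Q)).\qquad\square$$

## 4. Proof of Theorem 2.5

**4.1.** PROPOSITION. *Let $0\le k\le d+1$ and let $B$ be a $k$-class. If $U$ is good and is $Q$-stable for every $Q\in B$, then $U\cup B$ is good.*

*Proof.* For $k=0$ this is Lemma 3.1. Assume the statement for $k$, and let $B$ be a $(k+1)$-class. Fix $m$. The finite set $B\cap\mathcal P_m$ is covered by finitely many $k$-classes $B_1,\dots,B_p\subseteq B$. By Lemma 2.3, each of the sets

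$$U_j=U\cup B_1\cup\dots\cup B_j,\qquad 0\le j\le p,$$

is $Q$-stable for every $Q\in B$. Since $U_0=U$ is good, the statement for $k$ shows successively that $U_1,\dots,U_p$ are good. But $U_p\cap\mathcal P_m=(U\cup B)\cap\mathcal P_m$, so $U\cup B$ meets the requirement of 2.5 for this $m$ and every $r$. As $m$ was arbitrary, $U\cup B$ is good. $\square$

**4.2.** Take $k=d+1$, $B=\mathcal P$ and $U=\emptyset$ in Proposition 4.1. This proves Theorem 2.5, and with it Theorems PHJw and PHJ. $\square$

## 5. Applications

**5.1.** Bergelson and Leibman also state their theorem for arbitrary systems of set-polynomials. That form corresponds to general $m$ in Theorem 2.5.

Let $S$ be an infinite set not containing the symbol $\infty$. A *set-polynomial with empty constant term* can be described by a finite set $E\subseteq(S\cup\{\infty\})^d\setminus S^d$. Its value $E(\gamma)$ at a finite set $\gamma\subset S$ consists of all tuples obtained from tuples in $E$ by replacing the symbols $\infty$, independently, by elements of $\gamma$.

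COROLLARY ([BL2, Theorem 3.5]). *Let $E_1,\dots,E_q$ be set-polynomials with empty constant terms, let $H\subset S$ be finite and let $r\in\mathbb N$. There is a finite $M\subset S\setminus H$ with the following property. For every $r$-coloring $\omega$ of the finite subsets of $S^d$, one can find a nonempty $\gamma\subseteq M$ and a set $a\subseteq\bigcup_iE_i(M)$ such that $a\cap E_i(\gamma)=\emptyset$ and $\omega(a\cup E_i(\gamma))=\omega(a)$ for all $i$.*

*Proof.* After passing to a countable subset of $S$, we may assume that $S=\mathbb N$. Choose $m$ so that $H\subseteq[m]$ and $E_i\subseteq([m]\cup\{\infty\})^d$ for all $i$. Take $A=\{0,1\}$ and identify words with sets of cells. Put $E_0=\emptyset$, and for $0\le i\le q$ let $P_i\in\mathcal P_m$ agree with the indicator function of $E_i$ on $([m]\cup\{\infty\})^d$.

Let $n$ be given by Theorem 2.5 for $m$ and $r$, and put $M=(m,n]$ and $Y=\bigcup_iE_i(M)$. Color $w\in W(m,n)$ by $\omega(w\cap Y)$, and take a line $\ell$, with active set $\gamma$, on which this coloring is constant. Each $\ell(P_i)$ is the disjoint union of $\ell(P_0)$ and $E_i(\gamma)$, and $E_i(\gamma)\subseteq Y$. Hence $a=\ell(P_0)\cap Y$ has the required properties. $\square$

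**5.2.** The recurrence theorem [BL2, Theorem 3.4] follows in the usual way. Suppose that a self-map $T^b$ of a compact metric space $(X,\rho)$ is assigned to each finite $b\subset S^d$, and let $\varepsilon>0$. Partition $X$ into finitely many sets, say $r$, of diameter less than $\varepsilon$, and take $M$ from Corollary 5.1. Given $x\in X$, color $b$ by the part containing $T^bx$. The resulting $a$ and $\gamma$ satisfy

$$\rho\bigl(T^{a\cup E_i(\gamma)}x,\;T^ax\bigr)<\varepsilon,\qquad i=1,\dots,q.$$
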